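\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dists}{\mathbf{F}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\spa}{\mathsf{SPA}}
\newcommand{\pp}{\mathsf{PP}}
\newcommand{\myerson}{\mathsf{Myerson}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Simple Proofs for Robust Auctions with Anonymous Information}
\author{Claude}
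\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auction records often reveal the distribution of one order statistic of the bidders' values and little else. Tang and Wang showed that, among independent bidders consistent with such data, identically distributed ones are the worst case for standard auctions. They deduced that Myerson's auction is robustly optimal when the lowest value is observed, and that a second-price auction is robustly optimal, under a regularity condition, when an intermediate value is observed. We give simpler proofs of these theorems in the same generality. For the lowest value, we fix the winner's tie-breaking number, which reduces the comparison to a single three-term formula. For intermediate values, we replace their constrained optimization by a one-paragraph argument about a likelihood ratio. We also derive the inequality behind their $2-\sqrt2$ approximation in a few lines.
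\end{abstract}

\section{Introduction}

The optimal auction of \citet{Mye81} is built from the value distribution of every bidder. A seller who learns from past sales usually has much less: she may know the distribution of the clearing price without knowing who bid what. \citet{TW26} model her as knowing the distribution $\G$ of the $k$-th highest of $n$ independent values, and as maximizing revenue against the worst product distribution that agrees with $\G$. Their main finding is that, for $k\ge2$ and the auctions of interest, the worst distribution is the i.i.d.\ one. Their proof has to overcome two difficulties.

\paragraph{Ties Created by Ironing.}
For $k=n$, the data fix products of tail probabilities, which are easy to handle. The mechanism is the difficult part, since the price in an ironed auction depends on how many bidders are tied. Tang and Wang average two bidders at a time and follow this dependence through a case analysis. One case needs an explicit expansion in the number of tied bidders, and another needs an integral representation and the Cauchy--Schwarz inequality.

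\paragraph{Constraints That Are Not Products.}
For $1<k<n$, the mechanism is simple and the constraint is the difficult part. Tang and Wang optimize one tail of a sum of Bernoulli variables while holding another fixed. They move pairs of parameters along the constraint surface in several cases, show that some maximizer has no zero coordinate, and then select a symmetric maximizer by two further extremal choices.

\subsection{Main Results}

We reprove all five formal theorems of \citet{TW26}, namely Theorems~\ref{thm:first}, \ref{thm:last}, \ref{thm:spa}, \ref{thm:approx} and~\ref{thm:top}, under the same numbers. The results are theirs, and none of their lemmas is assumed. The case $k=1$ was already immediate. Our contribution is the proofs of the following two statements.

\begin{theorem}[Informal]
Given the distribution of the lowest value, the best worst-case revenue is earned by Myerson's auction for the consistent i.i.d.\ bidders, with uniform tie-breaking.
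\end{theorem}

Our idea is to remove the ties \emph{before} comparing distributions. Once the winner's tie-breaking number is fixed, the price exceeds a threshold exactly when the two largest of $n$ independent labels clear two fixed levels. Seen from any pair of bidders, such an event only bounds their minimum and their maximum from below. The averaging step is then one use of the AM--GM inequality, and tied bidders are never counted. The argument also extends to several units.

\begin{theorem}[Informal]
Given the distribution of the $k$-th highest value, $k\ge2$, the consistent i.i.d.\ bidders are the worst case for every second-price auction with a reserve, and for every mechanism whose revenue is separable and monotone in the top $k$ values. The second-price auction is robustly optimal under regularity above the reserve. For $k=2$, it is always a $(2-\sqrt2)$-approximation.
\end{theorem}

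Here we need no optimization at all. We count the bidders above a threshold and compare the law of this count with the matching binomial law. Their ratio is log-concave, so it cannot exceed one on the left, fall below one in the middle, and return to one on the right. This is the whole proof of the dominance lemma. For the approximation ratio, a bound on the logarithm replaces a sign analysis of the coefficients of a polynomial of degree $3n-2$.

\subsection{Literature Review}

\paragraph{Robust auctions.}
The only earlier proofs of these theorems that we know are those of \citet{TW26}. We keep several of their ideas: integrating payments over bid thresholds, averaging pairs geometrically when $k=n$, and bounding the benchmark for $k=2$ on an instance with two active bidders. Our integral over the tie-breaking number is related to the identity $1/\ell=\int_0^1u^{\ell-1}\dd u$, which they use inside one of their cases. We do not revisit their auxiliary propositions. \citet{BCTYZ26} study a different model, in which only the mean of an order statistic is known.

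\paragraph{Heterogeneous Bernoulli trials.}
Comparisons with the binomial law by pairwise averaging go back to \citet{Hoe56}. The case $k=n$ of Lemma~\ref{lem:dominance} is classical \citep{PP71,BSC02}; see the survey of \citet{TT19}. Counting crossings through a log-concave likelihood ratio is also a known method \citep{Whi85}. In particular, \citet{Yu10} combines it with Newton's inequalities to recover Hoeffding's comparison at equal \emph{means}. We apply the same method at equal \emph{tail probabilities}.

\section{Preliminaries}

There are $n\ge2$ bidders with nonnegative values drawn from $\dists=\F_1\times\dots\times\F_n$. We identify a distribution with its distribution function, and write $v_{(1)}\ge\dots\ge v_{(n)}$ for the sorted entries of a vector. Mechanisms may be randomized, and must be dominant-strategy incentive compatible (DSIC) and ex-post individually rational (IR). Let $\Rev(\mech,\dists)\le\infty$ be the expected revenue of $\mech$, and let $\opt(\dists)$ be its supremum over single-item mechanisms. Define
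\[
\Pi_k(\G):=\{\dists: v_{(k)}\sim\G\text{ under }\dists\},
\qquad
\R_k(\G):=\sup_{\mech}\inf_{\dists\in\Pi_k(\G)}\Rev(\mech,\dists).
\]
A single-item mechanism attaining $\R_k(\G)$ is \emph{robustly optimal}. For any such mechanism $\mech$, optimal or not, and any $\dists^*\in\Pi_k(\G)$,
\begin{equation}\label{eq:sandwich}
\inf_{\dists\in\Pi_k(\G)}\Rev(\mech,\dists)\le\R_k(\G)\le\opt(\dists^*).
\end{equation}
The map $y\mapsto\P[\mathrm{Bin}(n,y)\ge k]$ is an increasing homeomorphism of $[0,1]$. Hence $\Pi_k(\G)$ has exactly one i.i.d.\ member $\F^n$. Its marginal $\F=\bar\F_k(\G)$ solves $\P[\mathrm{Bin}(n,1-\F(v))\ge k]=1-\G(v)$.

\subsection{Mechanisms}

\paragraph{Posted Prices and Second-Price Auctions.}
The posted price $\pp(p)$ collects $p\,\ind[v_{(1)}\ge p]$. The second-price auction with reserve $p$, denoted $\spa(p)$, collects
\begin{equation}\label{eq:spa}
p\,\ind[v_{(1)}\ge p]+(v_{(2)}-p)^+ .
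\end{equation}
A \emph{monopoly price} $p^*$ of $\F$ maximizes $p(1-\F(p^-))$. We call $\F$ \emph{regular above the reserve} $p^*$ if its revenue curve $r(q):=q\sup\{p:1-\F(p^-)\ge q\}$ is concave on $(0,1-\F(p^{*-})]$, that is, if no ironing occurs above $p^*$.

\paragraph{Score Auctions and Myerson's Auction.}
A \emph{score auction} is given by a nondecreasing function $\sigma:[0,\infty)\to[-\infty,\infty)$. The highest nonnegative score $\sigma(v_i)$ wins, and ties follow a uniformly random priority order. Only the winner pays. Her price is the infimum of the bids with which she would win, given the other bids and the order.

The auction $\myerson(\F^n)$ is the score auction whose score is the ironed virtual value of $\F$. As in \citet{TW26}, a bid off the support takes the score of the nearest support point below it, or $-\infty$ if there is none.

\begin{fact}[\citealp{Mye81}]\label{fact:myerson}
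\leavevmode
\begin{enumerate}
\item[(i)] In a DSIC and IR mechanism, with the other bids fixed, a bidder's winning probability $x(v)$ is nondecreasing and her expected payment is at most $vx(v)-\int_0^vx(s)\dd s$. Charging exactly this nonnegative amount is DSIC and IR.
\item[(ii)] Let $\F$ have a finite mean. Then $\myerson(\F^n)$ earns $\opt(\F^n)$ on $\F^n$. So does $\spa(p^*)$ if $\F$ is regular above the reserve $p^*$.
\end{enumerate}
\end{fact}

Part (i) says that each bidder faces a mixture of posted prices. We use it in the following standard form, as do Tang and Wang.

\begin{claim}\label{clm:prices}
Let $\alpha,\theta\ge0$, and suppose that $p\,\P[v_i\ge p]\le\alpha+\theta\,\P[v_i\ge p]$ for all $p\ge0$. Then in every mechanism, bidder $i$ pays at most $\alpha+\theta\,\P[i\text{ wins}]$ in expectation.
\end{claim}
\begin{proof}
Fix the other bids. For $z\in(0,1]$, the set $L_z:=\{v:x(v)\ge z\}$ is a ray with some endpoint $p_z$, or is empty, in which case we put $p_z:=0$. Then $vx(v)-\int_0^vx(s)\dd s=\int_0^1p_z\ind[v\in L_z]\dd z$. The hypothesis passes to open rays by a limit, so $p_z\P[v_i\in L_z]\le\alpha+\theta\,\P[v_i\in L_z]$. Integrate over $z$ and over the other bids.
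\end{proof}

\paragraph{Heavy Tails.}
This paragraph matters only when $\F$ has an infinite mean. Tang and Wang take the optimality of $\myerson(\F^n)$ on $\F^n$ as given. It does need a tail condition: for $\F(v)=1-1/v$ on $[1,\infty)$, this auction earns $1$ while $\spa(0)$ earns $n$.

To cover all distributions, let $\F_{\le T}$ be the law of $\min(v,T)$ for $v\sim\F$. A mechanism with nonnegative payments earns on $(\F_{\le T})^n$ at least what it collects under $\F^n$ on the event $\{v_{(1)}<T\}$. By Fact~\ref{fact:myerson}(i) and monotone convergence,
\begin{equation}\label{eq:truncate}
\liminf_{T\to\infty}\opt\bigl((\F_{\le T})^n\bigr)\ge\opt(\F^n).
\end{equation}
Truncating at $T>p^*$ turns $r(q)$ into $\min(r(q),Tq)$, so it preserves regularity above the reserve $p^*$. It can only lower \eqref{eq:spa}. By \eqref{eq:truncate}, the statement about $\spa(p^*)$ in Fact~\ref{fact:myerson}(ii) therefore holds for infinite means too.

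\section[First Order Statistic: k=1]{First Order Statistic: $k=1$}

We include the original argument for this case for completeness.

\begin{theorem}\label{thm:first}
We have $\R_1(\G)=\sup_pp(1-\G(p^-))$. Posting any monopoly price of $\G$ is robustly optimal.
\end{theorem}
\begin{proof}
The mechanism $\pp(p)$ earns $p(1-\G(p^-))$ throughout $\Pi_1(\G)$. On $\G\times\delta_0^{n-1}\in\Pi_1(\G)$, no mechanism exceeds the supremum of these numbers, by Claim~\ref{clm:prices} with $\theta=0$. Apply \eqref{eq:sandwich}.
\end{proof}

\section[Last Order Statistic: k=n]{Last Order Statistic: $k=n$}

Suppose now that $\G$ is the distribution of the lowest value.

\begin{theorem}\label{thm:last}
Let $\F=\bar\F_n(\G)$. Every score auction $\mech$ satisfies
\begin{equation}\label{eq:last}
\min_{\dists\in\Pi_n(\G)}\Rev(\mech,\dists)=\Rev(\mech,\F^n),
\end{equation}
and $\R_n(\G)=\opt(\F^n)$. Thus $\myerson(\F^n)$ is robustly optimal whenever it is optimal for $\F^n$.
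\end{theorem}

We first compare the probabilities of \emph{orthant events}, which impose lower bounds on several order statistics at once. We then write the revenue as a mixture of such probabilities.

\subsection{An Orthant Comparison}

\begin{lemma}\label{lem:orthant}
Let $X_1,\dots,X_n$ be independent and let $Y_1,\dots,Y_n$ be i.i.d., all with values in $\{0,1,2\}$. Suppose that $\prod_i\P[X_i\ge\ell]\ge\P[Y_1\ge\ell]^n$ for each $\ell$. Then for all $\ell_1,\dots,\ell_n\in\{0,1,2\}$,
\[
\P[X_{(j)}\ge\ell_j\text{ for all }j]\ \ge\ \P[Y_{(j)}\ge\ell_j\text{ for all }j].
\]
\end{lemma}
\begin{proof}
Let $O$ be the event on the left, and let $T_i(\ell):=\P[X_i\ge\ell]$. Fix $X_3,\dots,X_n$. A condition $X_{(j)}\ge\ell_j$ that is still undecided asks either that at least one of $X_1,X_2$ reach $\ell_j$, or that both do. So $O$ becomes empty or takes the form $\{\min(X_1,X_2)\ge s,\ \max(X_1,X_2)\ge t\}$ with $s\le t$. By inclusion--exclusion, the latter event has probability
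\[
T_1(s)T_2(t)+T_1(t)T_2(s)-T_1(t)T_2(t).
\]
Replace both $T_1$ and $T_2$ by the tail function $\sqrt{T_1T_2}$. The last term is unchanged, and each of the first two becomes their geometric mean. By AM--GM, $\P[O]$ does not increase. The same holds for any pair of indices.

Now consider the tuples of tail functions with the original pointwise product and at most the original value of $\P[O]$. They form a nonempty compact set, so one of them minimizes $\sum_{i,\ell}T_i(\ell)$. Its members are all equal, since replacing an unequal pair would lower this sum. Their common value is the geometric mean of the original tails, which is at least the tail of $Y_1$. As $O$ is an increasing event, the lemma follows.
\end{proof}

\subsection[Proof of the Theorem]{Proof of Theorem~\ref{thm:last}}

\begin{proof}
Generate the priority order from independent uniform numbers $U_1,\dots,U_n\in[0,1]$, with smaller numbers first. Let $E_t$ be the event that there is a winner and that she would lose by bidding $t$ instead. Her price is the length of $\{t\ge0:E_t\text{ holds}\}$, so
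\[
\Rev(\mech,\dists)=\int_0^\infty\P[E_t]\dd t .
\]
Fix $t$ and put $c:=\sigma(t)$. We show that $\F^n$ minimizes $\P[E_t]$ over $\Pi_n(\G)$. All we use about this set is that $\min_i\sigma(v_i)=\sigma(v_{(n)})$ has the same law throughout it. In each use of Lemma~\ref{lem:orthant}, the $X_i$ are labels under $\dists\in\Pi_n(\G)$ and the $Y_i$ are the same labels under $\F^n$.

If $c<0$, then $E_t=\{X_{(1)}\ge1\}$ for the labels $X_i:=\ind[\sigma(v_i)\ge0]$, and the lemma applies directly.

Let $c\ge0$. Call a bidder \emph{high} if her score exceeds $c$, and \emph{tied} if it equals $c$. For $u\in[0,1]$, define independent labels and an orthant event by
\[
X_i^u:=\begin{cases}2&\text{if $i$ is high},\\ 1&\text{if $i$ is tied and }U_i<u,\\ 0&\text{otherwise},\end{cases}
\qquad\quad
O_u:=\{X^u_{(1)}\ge2,\ X^u_{(2)}\ge1\}.
\]
We claim that
\begin{equation}\label{eq:mixture}
\P[E_t]=\int_0^1\P[O_u]\dd u .
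\end{equation}
Condition on the values. With no high bidder both events fail, and with two or more both hold. If $i$ is the only high bidder, then $E_t$ says that some tied bidder $j$ has $U_j<U_i$. Given $U_i=u$, this is the event $O_u$, which does not involve $U_i$. This proves \eqref{eq:mixture}.

Let $a_i:=\P[\sigma(v_i)\ge c]$ and $b_i:=\P[\sigma(v_i)>c]$. Since the law of the lowest score is fixed, their geometric means $a$ and $b$ are the corresponding probabilities under $\F$. Hence $\prod_i\P[X_i^u\ge2]=b^n$, and concavity of the geometric mean gives
\[
\prod_i\P[X_i^u\ge1]=\prod_i\bigl(ua_i+(1-u)b_i\bigr)\ge\bigl(ua+(1-u)b\bigr)^n .
\]
These are the hypotheses of Lemma~\ref{lem:orthant}. So $\F^n$ minimizes every $\P[O_u]$, and \eqref{eq:last} follows.

If $\myerson(\F^n)$ is optimal for $\F^n$, then \eqref{eq:last} and \eqref{eq:sandwich} show that it is robustly optimal and that $\R_n(\G)=\opt(\F^n)$. In general, apply \eqref{eq:last} to $\myerson((\F_{\le T})^n)$. Its score is constant on $[T,\infty)$, so it earns $\opt((\F_{\le T})^n)$ on $\F^n$ as well. Then \eqref{eq:truncate} and \eqref{eq:sandwich} again give $\R_n(\G)=\opt(\F^n)$.
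\end{proof}

\subsection{Discussion}

\paragraph{Several Units.}
Identity \eqref{eq:last} remains true if up to $m<n$ units go to the unit-demand bidders with the highest nonnegative scores, at critical prices. The integrand $\P[E_t]$ becomes the expected number of winners who would lose by bidding $t$. For $c<0$, this is $\sum_{j\le m}\P[X_{(j)}\ge1]$. For $c\ge0$, only a high winner $i$ can lose, and she does so exactly when $X^u_{(m+1)}\ge1$ at $u=U_i$. With more than $m$ high bidders this condition always holds, and otherwise all high bidders win. The integrand is therefore
\[
\sum_{j=1}^m\int_0^1\P\bigl[X^u_{(j)}\ge2,\ X^u_{(m+1)}\ge1\bigr]\dd u ,
\]
and Lemma~\ref{lem:orthant} applies to each term.

\section[Second and Intermediate Order Statistics]{Second and Intermediate Order Statistics: $k\ge2$}

The prices paid in ascending auctions reveal the second-highest value, and those paid in multi-unit auctions reveal a lower one. We treat all $k$ together. The exact results rest on the next lemma, which is the nontrivial part of Lemma~5.1 of \citet{TW26}.

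\begin{lemma}\label{lem:dominance}
Let $1\le i\le k\le n$ and $\F=\bar\F_k(\G)$. For every $\dists\in\Pi_k(\G)$, the law of $v_{(i)}$ under $\dists$ first-order stochastically dominates its law under $\F^n$.
\end{lemma}

Like the original proof, ours uses Newton's inequalities \citep[Section~2.22]{HLP52}: if
\[
\sum_{j=0}^n\binom nj\rho_j\,w^{n-j}z^j
\]
is a product of real linear forms in $w$ and $z$, then $\rho_j^2\ge\rho_{j-1}\rho_{j+1}$ for $0<j<n$.\footnote{By Rolle's theorem, a partial derivative of such a product is again such a product, or zero. Differentiating $j-1$ times in $z$ and $n-j-1$ times in $w$ leaves $\frac{n!}{2}(\rho_{j-1}w^2+2\rho_jwz+\rho_{j+1}z^2)$, whose discriminant must then be nonnegative.} The original proof draws from them only the log-concavity of a mass function. Keeping the binomial coefficients makes the optimization unnecessary.

\begin{proof}
Fix a threshold $v$. Let $S$ be the number of values above $v$ under $\dists$, and let $B\sim\mathrm{Bin}(n,y)$, with $y:=1-\F(v)$, be this number under $\F^n$. We know that $\P[S\ge k]=\P[B\ge k]$, and we must show that $\P[S<i]\le\P[B<i]$. If $y=0$ the right side is one, and if $y=1$ the left side is zero. So let $0<y<1$, and put $\rho_j:=\P[S=j]/\P[B=j]$. With $x_\ell:=1-\F_\ell(v)$,
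\[
\sum_{j=0}^n\binom nj\rho_j\,w^{n-j}z^j=\prod_{\ell=1}^n\Bigl(\frac{1-x_\ell}{1-y}\,w+\frac{x_\ell}{y}\,z\Bigr).
\]
Hence $\log\rho_j$ is concave on the support of $S$, which is an interval of integers.

Suppose that $\P[S<i]>\P[B<i]$. Then $\rho_a>1$ for some $a<i$. As the tails at $k$ agree, $\rho_b\ge1$ for some $b\ge k$. By concavity, $\rho_j\ge1$ for all $j$ between $a$ and $b$. Therefore
\[
1=\P[S<i]+\P[i\le S<k]+\P[S\ge k]>\P[B<i]+\P[i\le B<k]+\P[B\ge k]=1,
\]
a contradiction.
\end{proof}

\subsection{Robustness of the Second-Price Auction}

\begin{theorem}\label{thm:spa}
Let $2\le k\le n$ and $\F=\bar\F_k(\G)$. For all $p\ge0$,
\[
\min_{\dists\in\Pi_k(\G)}\Rev(\spa(p),\dists)=\Rev(\spa(p),\F^n).
\]
If $\F$ is regular above the reserve $p^*$, then $\spa(p^*)$ is robustly optimal.
\end{theorem}
\begin{proof}
The two terms of \eqref{eq:spa} are nonnegative nondecreasing functions of $v_{(1)}$ and of $v_{(2)}$. By Lemma~\ref{lem:dominance}, $\F^n$ minimizes both expectations. Under regularity above the reserve, $\Rev(\spa(p^*),\F^n)=\opt(\F^n)$, so \eqref{eq:sandwich} holds with equality.
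\end{proof}

\subsection{An Approximation Guarantee without Regularity}

Let $\mathcal S_2(\G):=\sup_{p\ge0}\inf_{\dists\in\Pi_2(\G)}\Rev(\spa(p),\dists)$ be the best guarantee of a second-price auction when $k=2$.

\begin{theorem}\label{thm:approx}
For every $n\ge2$ and every $\G$, we have $\mathcal S_2(\G)\ge(2-\sqrt2)\,\R_2(\G)$, where infinite values are allowed. If $\G$ has bounded support, some reserve attains $\mathcal S_2(\G)$.
\end{theorem}

We follow the plan of Tang and Wang, with a shorter proof of their scalar inequality. It starts from the estimate $\P[S=1]\ge z\ln(1/z)$, which they use for i.i.d.\ bidders when discussing an unknown $n$. In this subsection, $c:=1/\sqrt2$.

\begin{lemma}\label{lem:scalar}
Let $S$ be a sum of $n$ independent Bernoulli variables, and put $\beta:=\P[S\ge1]$ and $q:=\sqrt{\P[S\ge2]}$. Then $\beta\ge q/(c+(1-c)q)$.
\end{lemma}
\begin{proof}
Let $x_\ell$ be the success probabilities and let $z:=1-\beta=\prod_\ell(1-x_\ell)$. The case $z=0$ is trivial. Otherwise,
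\[
\P[S=1]=z\sum_\ell\frac{x_\ell}{1-x_\ell}\ge z\sum_\ell\ln\frac1{1-x_\ell}=z\int_z^1\frac{\mathrm ds}{s}\ge\frac{2z\beta}{1+z},
\]
where the last step uses the convexity of $1/s$. So $q^2=\beta-\P[S=1]\le\beta^2/(1+z)$. Concavity of the square root now gives $\beta\ge q\sqrt{\beta+2z}\ge q(\beta+\sqrt2\,z)$. Multiply by $c$ and substitute $z=1-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put
\[
q(p):=\sqrt{1-\G(p^-)},\qquad P:=\sup_{p\ge0}\frac{p\,q(p)}{c+(1-c)q(p)} .
\]
The auction $\spa(p)$ earns at least $p\,\P[v_{(1)}\ge p]$. Applying Lemma~\ref{lem:scalar} to the number of values that reach $p$ gives $\mathcal S_2(\G)\ge P$. We may thus assume $P<\infty$.

Let $\HH:=1-\sqrt{1-\G}$, so that $\dists^*:=\HH^2\times\delta_0^{n-2}$ lies in $\Pi_2(\G)$. The first two bidders have $\P[v_i\ge p]=q(p)$. They satisfy Claim~\ref{clm:prices} with $\alpha=cP$ and $\theta=(1-c)P$, and the others pay at most zero. Since winning probabilities sum to at most one,
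\[
\R_2(\G)\le\opt(\dists^*)\le2cP+(1-c)P=\frac{P}{2-\sqrt2}.
\]
Finally, by Theorem~\ref{thm:spa} the guarantee of reserve $p$ is $p(1-\F(p^-)^n)+\E_{v\sim\G}(v-p)^+$, where $\F=\bar\F_2(\G)$. For bounded support, this function is upper semicontinuous and eventually zero, so it has a maximum.
\end{proof}

\subsection{Extensions and Applications}

\begin{theorem}\label{thm:top}
Suppose that the total payment of a mechanism $\mech$, for one or several items, is $\sum_{j\le k}f_j(v_{(j)})$ for nondecreasing functions $f_j:[0,\infty)\to\mathbb R$. Then for $k\le\ell\le n$,
\[
\min_{\dists\in\Pi_\ell(\G)}\Rev(\mech,\dists)=\Rev\bigl(\mech,\bar\F_\ell(\G)^n\bigr).
\]
\end{theorem}
\begin{proof}
Each $f_j$ is bounded below by $f_j(0)$. By Lemma~\ref{lem:dominance}, the i.i.d.\ member of $\Pi_\ell(\G)$ minimizes each $\E f_j(v_{(j)})$.
\end{proof}

As Tang and Wang observe, this class contains the uniform-price multi-unit auction and the laddered position auction, with any reserve.

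\section{Conclusion and Open Questions}

Two short comparisons explain why i.i.d.\ bidders are the worst case. Lemma~\ref{lem:dominance} handles one order statistic at a time for every $k$, and Lemma~\ref{lem:orthant} handles several at once for $k=n$. Two questions of \citet{TW26} lie beyond these arguments.
\begin{itemize}
\item Which mechanism is robustly optimal for $1<k<n$ without regularity? Their three-bidder example has $\R_2(\G)<\opt(\bar\F_2(\G)^3)$, so the i.i.d.\ instance cannot always certify the answer.
\item What is the best constant in Theorem~\ref{thm:approx}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Bachrach et~al.(2026)]{BCTYZ26}
N.~Bachrach, Y.-C.~Chen, I.~Talgam-Cohen, X.~Yang, and W.~Zhang.
Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms.
arXiv:2610.29208, 2026.

\bibitem[Boland et~al.(2002)]{BSC02}
P.~J.~Boland, H.~Singh, and B.~Cukic.
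Stochastic orders in partition and random testing of software.
\emph{Journal of Applied Probability}, 39:555--565, 2002.

\bibitem[Hardy et~al.(1952)]{HLP52}
G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem[Hoeffding(1956)]{Hoe56}
W.~Hoeffding.
On the distribution of the number of successes in independent trials.
\emph{Annals of Mathematical Statistics}, 27:713--721, 1956.

\bibitem[Myerson(1981)]{Mye81}
R.~B.~Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6:58--73, 1981.

\bibitem[Pledger and Proschan(1971)]{PP71}
G.~Pledger and F.~Proschan.
Comparisons of order statistics and of spacings from heterogeneous distributions.
In \emph{Optimizing Methods in Statistics}, pages 89--113. Academic Press, 1971.

\bibitem[Tang and Tang(2019)]{TT19}
W.~Tang and F.~Tang.
The Poisson binomial distribution -- old \& new.
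arXiv:1908.10024, 2019.

\bibitem[Tang and Wang(2026)]{TW26}
Z.~G.~Tang and S.~Wang.
Robust mechanism design with anonymous information.
arXiv:2602.20429, 2026.

\bibitem[Whitt(1985)]{Whi85}
W.~Whitt.
Uniform conditional variability ordering of probability distributions.
\emph{Journal of Applied Probability}, 22:619--633, 1985.

\bibitem[Yu(2010)]{Yu10}
Y.~Yu.
Relative log-concavity and a pair of triangle inequalities.
\emph{Bernoulli}, 16:459--470, 2010.

\end{thebibliography}

\end{document}
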